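# Optimal diffusive search in higher dimensions: when does resetting beat equilibrium?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare diffusion with stochastic resetting in dimension $d\ge2$ with the equilibrium Langevin dynamics that has the same stationary distribution. In every dimension, we prove that the optimal search time is strictly smaller with resetting for any target, of any shape, that fits in a ball whose radius is a tenth of its distance. For unrestricted targets the two optimal times obey the same inequality up to a universal constant. At equal rates $r$, resetting wins for all targets farther than $\sqrt{dD/r}$, but it can lose by an arbitrarily large factor for nearby ones, which is impossible on the line. For a shrinking spherical target the ratio of the optimal times tends to one, and any time penalty for resetting eventually reverses the ranking.

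## 1. Introduction

A diffusing searcher loses much of its time on long excursions away from its target, and many efficient strategies work by interrupting them [1]. The simplest is to return the searcher to its starting point at a constant rate $r$ [2,3]. The mean search time is then finite, and the searcher reaches a stationary state that carries a current. A confining potential can produce the same stationary distribution without any current. Comparing the two dynamics shows what is gained by breaking detailed balance.

Evans, Majumdar and Mallick [4] made this comparison on the line. They found that the mean first-passage times satisfy $T_{\rm reset}(r)\le T_{\rm lange}(r)$ for every $r$, and that the two optimal times are in the ratio $0.6467\ldots$. They asked whether the advantage survives in higher dimensions, and whether it survives a time penalty for resetting.

The resetting problem with a spherical target was later solved in all dimensions [5], and penalties were studied in [6,7]. The comparison with equilibrium was extended to two targets and partial absorption [8], and to potentials optimized for a random target [9,10], in each case on the line. Resetting combined with a potential centred on the target has been treated in $d$ dimensions [11]. We know of no answer to the question of [4] for $d\ge2$. The difficulty is that the matching potential is singular and is centred on the searcher's home, so that even a spherical target breaks the rotational symmetry.

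In probability theory, variational principles show that irreversibility increases capacities and shortens hitting times from a *stationary* initial condition [12–14]. They do not apply to a search that starts at the resetting point. We shall see that the inequality can then fail.

Here the target $A\subset\mathbb R^d$, $d\ge2$, is any closed set of positive capacity that does not contain the resetting point. Both searchers start at that point and have diffusion constant $D$. Writing $T^{\rm opt}=\inf_{r>0}T(r)$, we prove the following.

1. If $A$ lies in a ball of radius $L/10$ whose centre is at distance $L$, then $T^{\rm opt}_{\rm reset}<T^{\rm opt}_{\rm lange}$.
2. For every target, $T^{\rm opt}_{\rm reset}\le 500\,T^{\rm opt}_{\rm lange}$.
3. For a ball of radius $a\to0$ at a fixed distance, $T^{\rm opt}_{\rm reset}/T^{\rm opt}_{\rm lange}\to1$. With any fixed positive penalty per reset, equilibrium wins once $a$ is small enough.
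4. If $A$ is at distance at least $\sqrt{dD/r}$, then $T_{\rm reset}(r)<T_{\rm lange}(r)$.
5. For every $r$, there are targets for which $T_{\rm lange}(r)/T_{\rm reset}(r)$ is arbitrarily small.

The constants in the first two results do not depend on the dimension.

Sections 2 and 3 describe the two dynamics. In section 4 we derive an exact formula for the difference between the search times and obtain results 4 and 5. Section 5 treats the optimal times and proves results 1–3. We conclude in section 6.

## 2. Resetting in $d$ dimensions: nonequilibrium dynamics

We put the resetting point at the origin, set $D=1$, and write $\rho=|x|$, $\alpha=\sqrt r$ and $\nu=d/2-1$. Let $G_r$ be the Green function of $r-\Delta$. The stationary density is [5]

$$
p=p_r=rG_r=\Big(\frac r{2\pi}\Big)^{d/2}(\alpha\rho)^{-\nu}K_\nu(\alpha\rho),\qquad \Delta p=rp-r\delta. \tag{1}
$$

We write $\langle F\rangle=\int Fp\,dx$, and $\bar F(\rho)$ for the average of $F$ over the sphere of radius $\rho$.

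Let $\tau_A$ be the hitting time of the target, and let $u_r(x)=\mathbb E_xe^{-r\tau_A}$ for *free* diffusion. This function solves $\Delta u_r=ru_r$ outside $A$. It has the form $u_r=G_r*e_r$, where $e_r$ is a positive measure on $A$. The usual renewal argument [3,6] gives the mean search time $f(x)$ from a starting point $x$:

$$
f=\frac Mr(1-u_r),\qquad T_{\rm reset}(r)=f(0)=\frac{M-1}{r},\qquad M=\frac1{u_r(0)}. \tag{2}
$$

We shall use four functions of $z=\alpha\rho$. Let $\omega(z)$ be the stationary probability density of $z$, and put

$$
P(z)=\int_z^\infty\omega,\qquad \beta(z)=-\frac{zp_1'(z)}{p_1(z)}=\frac{zK_{\nu+1}(z)}{K_\nu(z)}.
$$

Let $I(z)=1+z^2/2d+\cdots$ be the regular radial solution of $\Delta I=I$, which is the spherical average of $e^{x_1}$. The flux, Wronskian and Riccati forms of (1) are

$$
\frac P\omega=\frac\beta z,\qquad \omega I'+PI=1,\qquad z\beta'=\beta^2-(d-2)\beta-z^2. \tag{3}
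$$

The following monotonicity properties are classical, and we recall why they hold.

*The function $\beta$ increases from $\beta(0)=d-2$.* In $p_1(z)=\int_0^\infty(4\pi t)^{-d/2}e^{-t-z^2/4t}dt$, the integrand is log-concave in $(\ln z,\ln t)$. Marginals of log-concave functions are log-concave [15], so $\ln p_1$ is concave in $\ln z$. One consequence is that $G_s(\rho)/G_r(\rho)$ decreases with $\rho$ when $s>r$.

*The function $\beta/z$ decreases to $1$.* Indeed, $z^{-\nu}$ and $K_\nu(z)=\int_0^\infty e^{-z\cosh t}\cosh\nu t\,dt$ are log-convex. Inserting $z\beta'\le\beta$ in (3) gives

$$
\beta^2\le(d-1)\beta+z^2,\qquad\text{and hence}\qquad\beta(\sqrt d)\le d. \tag{4}
$$

*The product $PI$ decreases.* This holds because $I$ is log-convex and, by (3),

$$
PI=\Big(1+\frac z\beta\frac{I'}I\Big)^{-1}. \tag{5}
$$

Finally, the series for $I$ has positive terms, and $z^{d-1}I'=\int_0^zt^{d-1}I\,dt\le z^dI/d$. Thus, for $z>0$,

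$$
I'/I\le z/d,\qquad 1+z^2/2d<I\le e^{z^2/2d}. \tag{6}
$$

## 3. The matching equilibrium dynamics

The Langevin process with equilibrium density $p$ is

$$
dX=b(X)\,dt+\sqrt2\,dW,\qquad b=\nabla\ln p=-\beta(\alpha\rho)\,\frac{x}{\rho^2}.
$$

Its generator is $\mathcal L=\Delta+b\cdot\nabla$. In this section and the next we choose units in which $r=1$, unless $r$ is displayed.

Near the origin, $\omega$ is of order $z$ for $d\ge3$ and of order $z\ln(1/z)$ for $d=2$. Therefore $\int_0dz/\omega=\infty$, whereas the mean time to go from the origin to radius $z$,

$$
\int_0^z\frac{1-P(t)}{\omega(t)}\,dt, \tag{7}
$$

is $O(z^2)$ for small $z$. The origin is thus an entrance boundary for the radial motion. The searcher leaves it at once, never returns, and has a rotation-invariant law. If $\phi(x)$ is its mean search time from $x$, then $T_{\rm lange}=\bar\phi(0^+)$.

Let $\mathcal H$ be the space of functions with $\langle F^2+|\nabla F|^2\rangle<\infty$ that vanish on $A$, up to a set of zero capacity. The origin has zero capacity, so smooth functions with compact support outside $A\cup\{0\}$ are dense in $\mathcal H$ [16].

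On $\mathcal H$ we have $\langle F^2\rangle\le C\langle|\nabla F|^2\rangle$. To see this, choose an annulus $z_1<\rho<z_2$ in which $A$ has positive capacity, and use the ordinary Poincaré and trace inequalities there [17]. Along rays inside and outside the annulus use the weighted Hardy inequality [18]. It applies because $(1-P(z))\int_z^{z_1}dt/\omega$ is bounded for $z<z_1$ and $P(z)\int_{z_2}^zdt/\omega$ is bounded for $z>z_2$.

The generator with absorption on $A$ therefore has a bounded inverse. Hence $\phi\in\mathcal H$, and the backward equation $\mathcal L\phi=-1$ holds in the form

$$
\langle\nabla\phi\cdot\nabla F\rangle=\langle F\rangle\qquad(F\in\mathcal H). \tag{8}
$$

## 4. Equal rates: nonequilibrium vs. equilibrium

### 4.1. The difference between the search times

Put $h=f-f(0)=1-Mu_1$. Outside $A\cup\{0\}$ we have $\Delta f=h-1$ and $\Delta p=p$, so that

$$
\nabla\cdot(p\nabla f)=-p+\nabla\cdot(h\nabla p).
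$$

The function $f$ is bounded, and its Dirichlet integral over unit balls is uniformly bounded, so $f\in\mathcal H$. The field $hb$ is also bounded, because $h$ is smooth near the origin and vanishes there. By density,

$$
\langle\nabla f\cdot\nabla F\rangle=\langle F\rangle+\langle h\,b\cdot\nabla F\rangle\qquad(F\in\mathcal H). \tag{9}
$$

For $F=f$, the last term is $\frac12\int\nabla p\cdot\nabla h^2\,dx=-\frac12\langle h^2\rangle$. Hence $\langle|\nabla f|^2\rangle=\langle f\rangle-\frac12\langle h^2\rangle$.

Let $w=\phi-f$. Using (8) with $F=w$ and then with $F=f$, we find

$$
\langle w\rangle=\langle|\nabla w|^2\rangle+\langle\nabla f\cdot\nabla\phi\rangle-\langle|\nabla f|^2\rangle=\langle|\nabla w|^2\rangle+\tfrac12\langle h^2\rangle.
$$

Resetting therefore always wins from a stationary start, as one expects from [12–14]. To start from the origin we use $\langle w\rangle=\bar w(0^+)+\int_0^\infty P\bar w'\,dz$. This gives the exact formula

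$$
T_{\rm lange}-T_{\rm reset}=\tfrac12\langle h^2\rangle+\langle|\nabla w|^2\rangle-\int_0^\infty P\,\bar w'\,dz. \tag{10}
$$

The last integral converges at infinity by the Cauchy–Schwarz inequality, and at zero by (13) below. Subtracting (9) from (8) and taking $F=w$, we also obtain

$$
\langle|\nabla w|^2\rangle\le\langle h^2|b|^2\rangle. \tag{11}
$$

The only term of uncertain sign in (10) involves spherical averages alone, whatever the shape of the target. Let $U=1-\bar h$. Discarding the non-radial parts of the two positive terms gives

$$
T_{\rm lange}-T_{\rm reset}\ge\int_0^\infty\Big[\tfrac12\omega(U-1)^2+\omega\bar w'^{\,2}-P\bar w'\Big]dz. \tag{12}
$$

Suppose that $A\subset\{\ell\le\rho\le\ell'\}$, where $\ell'=\infty$ is allowed, and put $\gamma=\alpha\ell$, $\gamma'=\alpha\ell'$. Radial test functions in (8) show that $\omega\bar\phi'=P-1$ for $z<\gamma$ and $\omega\bar\phi'=P$ for $z>\gamma'$. In the first region $U=I$. In the second, $U$ is a multiple of $p$, so $\omega U'=-PU$. Since $\bar f'=-U'$, (3) gives in both regions

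$$
\omega\bar w'=P(1-U),\qquad \omega\bar w'^{\,2}-P\bar w'=\frac{P^2}{\omega}U(U-1). \tag{13}
$$

We can now bound the integrand of (12) in each of the three regions.

- For $z<\gamma$, it is at least $(P^2/\omega)I(I-1)$.
- For $\gamma<z<\gamma'$, completing the square shows that it is at least $-P^2/4\omega$.
- For $z>\gamma'$, it equals $-\frac12[P(U-1)^2]'$, whose integral is non-negative.

Restoring $r$, we have shown that

$$
r\,(T_{\rm lange}-T_{\rm reset})\ \ge\ \int_0^\gamma\frac\beta z\,PI\,(I-1)\,dz-\frac14\int_\gamma^{\gamma'}\frac\beta z\,P\,dz. \tag{14}
$$

Both $\beta/z$ and $PI$ decrease. By (6), the first integral therefore satisfies

$$
\int_0^\gamma\frac\beta z\,PI\,(I-1)\,dz>\beta(\gamma)P(\gamma)\,\frac{y(1+y)}3,\qquad y=\frac{\gamma^2}{2d}. \tag{15}
$$

### 4.2. Distant targets

If the target is at distance at least $\sqrt{d/r}$, we may take $\gamma=\sqrt d$ and $\gamma'=\infty$. Then $y=1/2$, and the right side of (15) equals $\beta(\gamma)P(\gamma)/4$. By (3) and (4),

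$$
\frac14\int_\gamma^\infty\frac\beta zP\,dz=\frac14\int_\gamma^\infty\frac{\beta^2}{z^2}\,\omega\,dz\le\frac{\beta(\gamma)^2}{4d}P(\gamma)\le\frac{\beta(\gamma)P(\gamma)}4.
$$

The right side of (14) is thus positive. This proves result 4:

$$
T_{\rm reset}(r)<T_{\rm lange}(r)\qquad\text{whenever }\ {\rm dist}(0,A)\ge\sqrt{dD/r}. \tag{16}
$$

### 4.3. Nearby targets

Some condition on the distance is necessary. Consider a wall with a small niche around the resetting point,

$$
A_\ell=\{x:\ x_1\ge0,\ |x|\ge\ell\},
$$

with $r=1$ and $\ell\to0$. The positive constants below depend only on $d$.

*Nonequilibrium case.* The target lies in a half-space, so $u_1(x)\le e^{-|x_1|}$ for $x_1<0$. Hence $u_1(0)\le\bar u_1(\ell)\le1-c\ell$, and $T_{\rm reset}\ge c\ell$.

*Equilibrium case.* We first bound the time needed to reach the full half-space $\{x_1\ge0\}$. Let $\theta=1/2d$ and $k=Cp^{-\theta}$. The behaviour of $p$ at zero and at infinity allows us to choose $C$ so that $k\ge3\rho$ everywhere. Since $\mathcal L\ln p=1$, we find for $x_1<0$

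$$
\mathcal L(|x_1|k)=\frac{|x_1|k}{\rho^2}\Big[\theta^2\beta^2-\theta\rho^2+(2\theta-1)\beta\Big].
$$

By (4), the bracket is at most $[\theta^2(d-1)+2\theta-1]\beta\le-3\beta/8$. Thus $\mathcal L(|x_1|k)\le-\beta|x_1|/\rho$. Moreover, $\mathcal L(x_1^2/2)=1-\beta x_1^2/\rho^2$. The non-negative function $V=|x_1|k-x_1^2/2$ therefore satisfies $\mathcal LV\le-1$. By Dynkin's formula, the mean time to reach the half-space from $x$ is at most $\rho k(\rho)$.

Now divide the search into trials. A trial starts in the ball $\rho\le\ell$, runs until $\rho=2\ell$, and then continues until $x_1\ge0$. By (7), its mean duration is at most $O(\ell^2)+2\ell k(2\ell)$.

After rescaling by $\ell$, the drift in the annulus $\ell<\rho<3\ell$ is bounded uniformly in $\ell\le1$. By Girsanov's theorem, the second stage reaches the half-space before leaving this annulus with probability at least some $c'>0$. The trial then ends in $A_\ell$. A trial that does not end in $A_\ell$ ends in the ball $\rho\le\ell$, where the next one starts.

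The mean number of trials is at most $1/c'$, so $T_{\rm lange}=O(\ell k(2\ell))$. Since $p$ diverges at the origin for $d\ge2$, we obtain result 5:

$$
\frac{T_{\rm lange}}{T_{\rm reset}}=O\big(p(2\ell)^{-1/2d}\big)\longrightarrow0. \tag{17}
$$

The equal-rate inequality of [4] therefore holds for all targets only in one dimension.

## 5. Optimal rates: nonequilibrium vs. equilibrium

### 5.1. Targets of moderate size

Let $A$ lie in a ball of radius $L/10$ whose centre is at distance $L$. We take $\ell=9L/10$ and $\ell'=11L/10$, so that $\gamma'=11\gamma/9$. The integrand $\beta P/z$ in (14) decreases, and hence

$$
r\,(T_{\rm lange}-T_{\rm reset})\ge\beta(\gamma)P(\gamma)\Big[\frac{y(1+y)}3-\frac1{18}\Big]. \tag{18}
$$

Let $r_1$ be the rate at which $y=3/20$. For $r\ge r_1$ the bracket is positive. For $r<r_1$, we show that raising the resetting rate to $r_1$ more than makes up for the possible deficit.

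Let $s>r$. The potential $G_s*e_r$ is at most $1$ and solves $\Delta v=sv$ outside $A$. By the maximum principle it is at most $u_s$. Since $G_s/G_r$ decreases with $\rho$,

$$
u_s(0)\ge\int G_s\,de_r\ge\frac{G_s(\ell')}{G_r(\ell')}\,u_r(0).
$$

Thus $MG_r(\ell')$ does not increase with $r$. Write $\hat\beta=\beta(\gamma')$. Using $r\partial_r\ln G_r(\ell')=(d-2-\hat\beta)/2$ in (2), we obtain

$$
-r^2\,\frac{dT_{\rm reset}}{dr}\ge\frac{d-\hat\beta}2\,M-1. \tag{19}
$$

Comparison with the enclosing ball gives $M\ge G_r(L/10)/G_r(L)$. For $r\le r_1$ we also have $\gamma'^2\le\frac{121}{81}\cdot\frac{3d}{10}<0.45\,d$. We claim that the right side of (19) then exceeds $\hat\beta/15$.

*Two dimensions.* The function $\sqrt z\,e^zK_0(z)=\int_0^\infty e^{-t}[t(2+t/z)]^{-1/2}dt$ increases, so $\hat\beta\le\gamma'+\frac12<1.45$. Since $\rho|G_r'(\rho)|$ is proportional to $P(\alpha\rho)$, it decreases. Therefore

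$$
M\ge1+\beta(\alpha L)\ln10\ge1+\frac{\ln10}{1.1}\,\hat\beta\ge1+2.09\,\hat\beta.
$$

The right side of (19) is then at least $\hat\beta\,(1.59-1.045\,\hat\beta)>0.074\,\hat\beta$, which proves the claim.

*Three or more dimensions.* From $\beta\ge d-2$ we get $M\ge10^{d-2}$. The Bessel recurrence gives

$$
\beta(z)-(d-2)=zK_{\nu-1}(z)/K_\nu(z).
$$

This is at most $z$, because $|\nu-1|\le\nu$. For $d\ge5$ it is also at most $z^2/(d-4)$, because $K_\nu\ge(d-4)K_{\nu-1}/z$. Using the first bound for $d\le6$ and the second for $d\ge7$, we find $d-\hat\beta>0.35$. The right side of (19) is thus at least $0.175\cdot10^{d-2}-1>d/15>\hat\beta/15$, as claimed.

In particular, $T_{\rm reset}$ decreases on $(0,r_1]$. Integrating (19) from $r$ to $r_1$, and using that $\beta$ increases, gives

$$
r\,[T_{\rm reset}(r)-T_{\rm reset}(r_1)]\ge\frac{\beta(\gamma)}{15}\Big(1-\frac r{r_1}\Big)\ge\beta(\gamma)P(\gamma)\Big(\frac1{15}-\frac{4y}9\Big).
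$$

Adding (18), we find for $r\le r_1$

$$
T_{\rm lange}(r)-T_{\rm reset}(r_1)\ge\frac{\beta(\gamma)P(\gamma)}r\Big[\frac13\Big(y-\frac16\Big)^2+\frac1{540}\Big]. \tag{20}
$$

The prefactor decreases with $r$, so this difference is bounded away from zero on $(0,r_1]$.

On any bounded interval of rates above $r_1$, (18) also gives a uniform positive gap. For large rates, $T_{\rm lange}>T_{\rm reset}\ge(I(\gamma)-1)/r\to\infty$. This proves result 1:

$$
T^{\rm opt}_{\rm reset}<T^{\rm opt}_{\rm lange}. \tag{21}
$$

### 5.2. Arbitrary targets

We now show that the unbounded advantage in (17) disappears when the resetting rate is optimized. The argument decomposes the target by distance, in the spirit of Wiener's test and of the capacitary estimates in [17].

Let $A$ be any target and put $T=T^{\rm opt}_{\rm reset}$. This is positive, since $T_{\rm reset}\ge(I(\gamma)-1)/r\ge\ell^2/2d$. Fix the Langevin parameter $r$ and set $\lambda=50/T$. For a closed set $B$, define

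$$
{\rm cap}(B)=\inf\{\langle|\nabla F|^2+\lambda F^2\rangle:\ F\ge1\text{ on }B\}.
$$

We use two standard facts about reversible diffusions [16]. First, there is a measure $\mu_B$ on $B$ such that, for the Langevin searcher,

$$
\mathbb E_0e^{-\lambda\tau_B}=\int g\,d\mu_B.
$$

Second, $\mu_B(C)\le{\rm cap}(C)$ for every closed $C\subset B$. Here $gp$ is the Laplace transform, at $\lambda$, of the propagator from the origin. Thus $\langle g\rangle=1/\lambda$. The function $g$ is radial, and it decreases because its outward flux through the sphere of radius $\rho$ is $\lambda\int_{|x|>\rho}gp\,dx>0$.

Let $A^\rho=A\cap\{|x|\le\rho\}$. To bound its capacity we use the trial function $v=G_s*e$, defined as the function $u_s$ of section 2 for the target $A^\rho$. Multiplying $(s-\Delta)v=e$ by $p_rv$ and using (1) gives

$$
\langle|\nabla v|^2\rangle+\Big(s-\frac r2\Big)\langle v^2\rangle+\frac r2\,v(0)^2=\int p_r\,de.
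$$

Furthermore $\int p_s\,de=sv(0)\le1/T$, by (2) and the inclusion $A^\rho\subset A$. For $s\ge s_0=\max(r,2\lambda)$, we have $s-r/2\ge\lambda$, and $p_r/p_s$ is non-decreasing in the radius. Therefore

$$
{\rm cap}(A^\rho)\le\frac{p_r(\rho)}{p_s(\rho)}\,\frac1T. \tag{22}
$$

Let $R=\sqrt{d/s_0}$. For $\rho\le R$ we choose $s=d/\rho^2$. The ratio in (22) is then $z\omega(z)/[\sqrt d\,\omega(\sqrt d)]$, with $z=\alpha\rho$. Since $\beta\ge d-2$, the function $\omega/z$ decreases, so $z\omega(z)\le2(1-P(z))$. By (3)–(6),

$$
\sqrt d\,\omega(\sqrt d)=\frac{z^2}{I\,(\beta+zI'/I)}\bigg|_{z=\sqrt d}\ge\frac d{(d+1)\sqrt{\rm e}}>\frac25.
$$

It follows that, for $\rho\le R$,

$$
{\rm cap}(A^\rho)\le\frac5T\,\big(1-P(\alpha\rho)\big). \tag{23}
$$

If $r\ge2\lambda$, (23) holds for $\rho>R$ as well. Indeed, we may take $s=r$ in (22), and the two bounds just obtained give $1-P(\sqrt d)>1/5$.

Let $B=A$ if $r\ge2\lambda$, and $B=A^R$ otherwise. In both cases, the $\mu_B$-measure of any ball about the origin is at most $5/T$ times its stationary probability. The sets $\{g>t\}$ are such balls, so

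$$
\mathbb E_0e^{-\lambda\tau_B}=\int_0^\infty\mu_B(g>t)\,dt\le\frac5T\langle g\rangle=\frac1{10}.
$$

When $r<2\lambda$, the rest of the target cannot be reached before the time $\sigma$ at which $\rho=R$. Since $\mathcal L\rho^2=2d-2\beta\le4$, the process $e^{-\lambda t}(1+\lambda|X_t|^2/4)$, stopped at $\sigma$, is a supermartingale. As $\lambda R^2=d/2$, this gives $\mathbb E_0e^{-\lambda\sigma}\le(1+d/8)^{-1}\le4/5$.

In both cases, then, $\mathbb E_0e^{-\lambda\tau_A}\le9/10$. Hence $T_{\rm lange}(r)\ge(1-\mathbb E_0e^{-\lambda\tau_A})/\lambda\ge T/500$ for every $r$. This proves result 2:

$$
T^{\rm opt}_{\rm reset}\le500\,T^{\rm opt}_{\rm lange}. \tag{24}
$$

### 5.3. Small targets and a time penalty

Let $A$ be the ball of radius $a\le L/10$ about a point $x_*$ with $|x_*|=L$. Then $M(r)=G_r(a)/G_r(L)$.

The optimal resetting rate stays in a compact interval as $a\to0$. It is at least $r_1$, by section 5.1. For $r\ge r_1$, the monotonicity of $\beta$ and the bound $\beta\ge z$ give

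$$
M(r)=\frac{G_r(a)}{G_r(L/2)}\,\frac{G_r(L/2)}{G_r(L)}\ge\frac{G_{r_1}(L)}{G_{r_1}(L/2)}\,M(r_1)\,e^{\alpha L/2}.
$$

Thus $T_{\rm reset}(r)>T_{\rm reset}(r_1)$ beyond a rate that does not depend on $a$.

The following estimates are uniform on this interval of rates, so we again set $r=1$. Let $\Sigma=\langle h^2(\frac12+|b|^2)\rangle$. By (11), the first two terms of (10) add up to at most $\Sigma$. In the last term, the range $z<9L/10$ contributes $O(1)$, by (13). The remaining range contributes $O(\Sigma^{1/2})$, by the Cauchy–Schwarz inequality. Hence

$$
T_{\rm lange}-T_{\rm reset}\le C(1+\Sigma).
$$

Here $h=1-\min\{G_1(x-x_*),G_1(a)\}/G_1(L)$. For $\rho\le L/2$ we have $|h|\le C\rho$, and for $\rho\ge L/2$ the weight $p(\frac12+|b|^2)$ is bounded and integrable. Therefore

$$
\Sigma\le C+C\int\min\{G_1(x),G_1(a)\}^2\,dx=o\big(G_1(a)\big).
$$

The last step is dominated convergence: after division by $G_1(a)$, the integrand tends to zero and is bounded by $G_1(x)$.

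Since $T_{\rm reset}$ is of order $G_1(a)$, we have $T_{\rm lange}\le(1+o(1))T_{\rm reset}$ at the optimal resetting rate. Together with (21), this gives

$$
\lim_{a\to0}\frac{T^{\rm opt}_{\rm reset}}{T^{\rm opt}_{\rm lange}}=1. \tag{25}
$$

So, in any dimension $d\ge2$, no factor smaller than one can be inserted on the right of (21).

Now suppose that each reset is followed by a pause of mean duration $t_0>0$. The stationary distribution of the moving searcher is still $p$. The mean number of resets before capture is $M-1$, so the search time becomes $(1+rt_0)T_{\rm reset}(r)$ [6,7].

For $r\ge r_1/2$, this time is at least $(1+r_1t_0/2)T^{\rm opt}_{\rm reset}$. For $r\le r_1/2$, it is at least $T_{\rm reset}(r_1/2)$. Since $G_{r_1/2}(a)/G_{r_1}(a)\to1$,

$$
\lim_{a\to0}\frac{T_{\rm reset}(r_1/2)}{T_{\rm reset}(r_1)}=\frac{p_{r_1}(L)}{p_{r_1/2}(L)}>1,
$$

where we used $r\partial_r\ln p_r(L)=(d-\beta(\alpha L))/2>0$ for $r\le r_1$. The penalty thus multiplies the optimal time by a factor that stays bounded away from one. By (25), for all sufficiently small $a$,

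$$
\inf_{r>0}\,(1+rt_0)\,T_{\rm reset}(r)>T^{\rm opt}_{\rm lange}. \tag{26}
$$

This completes the proof of result 3.

## 6. Concluding remarks

Formula (10) separates the comparison into two effects. Breaking detailed balance contributes two positive terms, for every target. Starting at the resetting point adds a third term, which can have either sign. In $d\ge2$ the potential is infinitely deep at that point, and the third term can dominate when the target is close.

Once both searchers are optimized, the conclusion of [4] holds in every dimension for targets of moderate size and arbitrary shape. The relative margin is less robust than on the line: it vanishes for a small sphere, and any cost of resetting then hands the advantage to equilibrium.

The constants $1/10$ and $500$ have not been optimized. We have not determined whether $500$ can be replaced by $1$ for all targets, and we have not treated the teams of searchers considered in [4].
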